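\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\Fl}{\mathcal F}
\newcommand{\bS}{\mathbf S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Degenerate flag varieties]{Degenerate flag varieties: words, cuts and Schr\"oder numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Feigin and Reineke determined the moment graph and the smooth locus of the degenerate flag variety of type A, and expressed the Poincar\'e polynomial of this locus through Schr\"oder paths. We give short proofs of their theorems, labeling the torus fixed points by words. The smoothness criterion follows from inclusion--exclusion for two sets. The Schr\"oder polynomials appear because transposing the two middle letters exchanges the decomposable and the indecomposable smooth words.
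\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge1$ and a complex vector space $W$ with basis $w_1,\dots,w_{n+1}$. Let $pr_k$ be the operator which kills $w_k$ and fixes the other basis vectors. Feigin's degenerate flag variety (see \cite{Fe1}, \cite{Fe2}) is
\[
\Fl^a_{n+1}=\Big\{(V_1,\dots,V_n)\in\prod_{k=1}^n{\rm Gr}_k(W):\ pr_{k+1}V_k\subset V_{k+1}\text{ for }1\le k<n\Big\}.
\]
It carries an action of a solvable group $\fA$ with maximal torus $T=(\bC^*)^{2n}$, and the $\fA$-orbits are affine cells. A collection $\bS=(S_1,\dots,S_n)$ of subsets of $\{1,\dots,n+1\}$ is \emph{admissible} if $\#S_k=k$ and $S_k\subset S_{k+1}\cup\{k+1\}$. It defines a point $p_\bS$ with $V_k=\spn(w_i:i\in S_k)$, and these are the $T$-fixed points.

The purpose of this paper is to simplify the proofs of the three main theorems of Cerulli Irelli, Feigin and Reineke \cite{CFR2}. The first one concerns the moment graph (the precise form is Theorem \ref{MG}).

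\begin{thm}\label{I1}
The torus $T$ has finitely many one-dimensional orbits in $\Fl^a_{n+1}$. They are swept out from the fixed points by one-parameter subgroups of $\fA$.
\end{thm}

The other two concern the smooth locus. A Schr\"oder path goes from $(0,0)$ to $(n,n)$ by steps $(1,0)$, $(0,1)$, $(1,1)$ and never rises above the diagonal. Give a path with $d$ steps $(1,1)$ the weight $q^d$, and let $r_n(q)$ be the sum of the weights. Then $r_n=r_n(1)$ is the large Schr\"oder number. As in \cite{CFR2}, the Poincar\'e polynomial $P^{sm}_n(q)$ of the smooth locus is the sum of $q^{\dim C}$ over the cells $C$ contained in it.

\begin{thm}\label{I2}
The variety $\Fl^a_{n+1}$ is smooth at $p_\bS$ exactly when there are no indices $1\le j<i\le n$ with $i\in S_j$ and $j+1\notin S_i$. There are $r_n$ such fixed points.
\end{thm}

\begin{thm}\label{I3}
One has $P^{sm}_n(q)=q^{n(n-1)/2}r_n(q)$. In particular, the smooth locus has Euler characteristic $r_n$.
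\end{thm}

In \cite{CFR2} the smoothness criterion is obtained by computing extension groups, on the basis of the structure theory of quiver Grassmannians from \cite{CFR1}. The enumeration there sorts the smooth collections by $S_1$ and maps them to pairs of shorter collections. The dimension of a cell is written as a sum of three statistics, which are followed through this bijection case by case. The criterion was later extended to flat linear degenerations by Di Trani \cite{DT}, using moment graph techniques. We do not know of another proof of Theorem \ref{I3}.

We work in the model of Cerulli Irelli and Lanini \cite{CL}, who realized $\Fl^a_{n+1}$ as a Schubert variety, with the normalization of Fang and Fourier \cite{FF}. The fixed points become words of length $2n+2$. These are the Dellac configurations of \cite{Fe2}, where the Poincar\'e polynomial of the whole variety is expressed through their inversions. We reprove what we need of this model, so that only textbook facts on Schubert cells are quoted.

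Our contribution consists of two observations. First, the tangent space at a fixed point is obtained by deleting two sets of coordinates, each containing half of all the coordinates. Its dimension is therefore the size of their overlap, and the criterion can be read off (Proposition \ref{tangent}). Second, a smooth word is a direct sum of shorter ones exactly when its two middle letters decrease (Lemma \ref{key}). Hence all smooth words are built by direct sums and by transposing the middle letters, and the effect of both operations on inversions is evident. The transposition itself is not new: it is the involution used in \cite{CFR2} to explain the factor $1+q$ of $r_n(q)$, and one of the switchings of Bigeni \cite{Bi}. Here it does the whole enumeration, on the pattern of the classical count of separable permutations (see \cite{SS}).

The plan of the paper is the following.\\
Section \ref{prelim} sets up the model and labels the cells by words.\\
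Section \ref{moment} derives the moment graph.\\
Section \ref{smooth} contains the proofs of Theorems \ref{I2} and \ref{I3}.

\section{Schubert cells and degenerate flag varieties}\label{prelim}
This section fixes the notation and translates the problem into the language of words. We put $m=n+1$.

\subsection{The group action}
We follow the notation of \cite{CFR2}. A point of $\Fl^a_m$ is a subrepresentation of the representation
\[
M:\qquad W\xrightarrow{pr_2}W\xrightarrow{pr_3}\cdots\xrightarrow{pr_n}W
\]
of the quiver $1\to\dots\to n$. Let $P_j\subset M$ be spanned by the copies of $w_j$ at the vertices $j,\dots,n$, and $I_j\subset M$ by the copies of $w_{j+1}$ at the vertices $1,\dots,j$. Then $M$ is the direct sum of
\[
(R_1,\dots,R_{2n})=(P_n,\dots,P_1,I_n,\dots,I_1),
\]
and $(\lambda_1,\dots,\lambda_{2n})\in T$ multiplies $R_i$ by $\lambda_i$. For $0<j-i\le n$ let $\gamma_{i,j}$ be the endomorphism of $M$ which sends the basis vector of $R_i$ to that of $R_j$ at each vertex where both exist, and kills all other basis vectors. The group $\fA$ is generated by $T$ and the subgroups $U_{i,j}=\{1+c\gamma_{i,j}:c\in\bC\}$. The pair $(i,j)$ is \emph{$\bS$-effective} if $\gamma_{i,j}p_\bS\not\subset p_\bS$, that is, if $U_{i,j}$ moves $p_\bS$.

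\subsection{Schubert cells}
Let $e_1,\dots,e_{2m}$ be the standard basis of $\bC^{2m}$ and $E_\mu=\spn(e_1,\dots,e_\mu)$. Let $B\subset GL_{2m}$ be the stabilizer of all the $E_\mu$, and let $\xi_{\mu\nu}$ be the matrix unit sending $e_\mu$ to $e_\nu$. We denote by $Y$ the variety of flags
\[
L_1\subset\dots\subset L_m=\bC^{2m},\qquad \dim L_k=2k.
\]
A \emph{word of size $m$} is a sequence $u=u_1\dots u_{2m}$ in which each of $1,\dots,m$ occurs twice. It defines a flag $p_u\in Y$ with components $L^u_k=\spn(e_\mu:u_\mu\le k)$. Put
\[
\Omega=\Omega(u)=\{(\mu,\nu):u_\mu<u_\nu\}.
\]
The pairs in $\Omega$ with $\nu<\mu$ are the \emph{inversions} of $u$, and $\inv(u)$ is their number. We use the following standard facts (see e.g. \cite[\S1.2]{Br}, \cite[Chapter 10]{Fu}).
\begin{enumerate}
\item[(F1)] The $p_u$ are the fixed points of the diagonal torus, and $Y$ is the disjoint union of the cells $C_u=Bp_u$.
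\item[(F2)] Put $g(z)=1+\sum_{(\mu,\nu)\in\Omega}z_{\mu\nu}\xi_{\mu\nu}$. The map $z\mapsto g(z)p_u$ identifies $\bC^\Omega$ with an open neighborhood of $p_u$ in $Y$. The cell $C_u$ is the coordinate subspace indexed by the inversions, so $\dim C_u=\inv(u)$.
\item[(F3)] The closure of $C_u$ consists of the flags with $\dim(L_k\cap E_\mu)\ge\dim(L^u_k\cap E_\mu)$ for all $k$ and $\mu$.
\end{enumerate}

\subsection{Degenerate flag varieties}\label{model}
Following \cite{CL}, consider the closed $B$-stable subvariety
\[
X=\{L_\bullet\in Y:\ E_k\subset L_k\subset E_{m+k}\text{ for all }k\}.
\]
For $1\le k\le n$ identify $E_{m+k}/E_k$ with $W$ by
\[
e_i\mapsto w_i\quad(k<i\le m),\qquad e_{m+j}\mapsto w_j\quad(1\le j\le k).
\]
The natural map $E_{m+k}/E_k\to E_{m+k+1}/E_{k+1}$ becomes $pr_{k+1}$. Hence $V_k=L_k/E_k$ defines an isomorphism $X\simeq\Fl^a_m$, by which we identify the two varieties.

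The quotients $E_{m+k}/E_k$ form the representation $M$, and $R_i$ is spanned by the classes of $e_{2m-i}$. So the diagonal matrices act as $T$. For $\nu<\mu$ the operator induced by $\xi_{\mu\nu}$ on $M$ is
\begin{equation}\label{dict}
\gamma_{2m-\mu,\,2m-\nu}\ \text{ if }1<\nu<\mu<2m\text{ and }\mu-\nu\le n,\qquad 0\ \text{ otherwise}.
\end{equation}
Thus $B$ acts as $\fA$, and the $\fA$-orbits are the cells $C_u$ with $p_u\in X$.

The point $p_u$ lies in $X$ if and only if $\mu-m\le u_\mu\le\mu$ for all $\mu$. We call such words \emph{admissible} and name their two halves:
\[
u=a_1\dots a_m\,b_1\dots b_m,\qquad a_i\le i\le b_i.
\]
The admissible collection $\bS$ with $p_\bS=p_u$ is given by
\begin{equation}\label{S}
S_k=\{i>k:a_i\le k\}\cup\{j\le k:b_j\le k\}.
\end{equation}

\begin{lem}\label{dim}
The variety $X$ is irreducible of dimension $\binom m2$.
\end{lem}
\begin{proof}
We argue as in \cite{CL}. The inclusions $E_k\subset L_k\subset E_{m+k}$ give
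\[
\dim(L_k\cap E_\mu)\ge\begin{cases}\min(k,\mu),&\mu\le m,\\ \min(2k,k+\mu-m),&\mu>m.\end{cases}
\]
For the admissible word $v=12\dots m\,12\dots m$, the flag $p_v$ attains all these bounds. By (F3), $X$ is the closure of $C_v$, and $\inv(v)=\binom m2$.
\end{proof}

\section{The moment graph}\label{moment}
The vertices of the moment graph are the $T$-fixed points, and its edges are the one-dimensional $T$-orbits. An edge is labeled by a linear form on ${\rm Lie}\,T$ whose kernel is the Lie algebra of the stabilizer. Let $\alpha_{i,j}$ be the differential of the character $\lambda_i/\lambda_j$. The precise form of Theorem \ref{I1} follows by the usual argument for Schubert varieties.

\begin{thm}\label{MG}
The one-dimensional $T$-orbits in $\Fl^a_{n+1}$ are the sets $U_{i,j}p_\bS\setminus\{p_\bS\}$, one for each admissible $\bS$ and each $\bS$-effective pair $(i,j)$. The label of this orbit is $\alpha_{i,j}$.
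\end{thm}
\begin{proof}
Each $T$-orbit lies in a single cell $C_u$. Write $p_u=p_\bS$. For $\nu<\mu$ the subgroup $1+\bC\xi_{\mu\nu}$ moves $p_u$ if and only if $u_\mu<u_\nu$. So by \eqref{dict} the inversions of $u$ correspond to the $\bS$-effective pairs. By (F2), $C_u$ is a vector space whose coordinate axes are the sets $U_{i,j}p_\bS$ for these pairs. The torus acts linearly on it, with characters $\lambda_j/\lambda_i$. Any two of these characters are independent, so an orbit is one-dimensional exactly when its points have a single non-zero coordinate. The stabilizer is then the kernel of the corresponding character.
\end{proof}

\section{Smooth locus and the Schr\"oder numbers}\label{smooth}
The smooth locus is $\fA$-stable, so it is the union of the cells $C_u$ with $p_u$ smooth. We first find these cells and then count them.

\subsection{Smooth cells}
\begin{dfn}
A pair $(i,j)$ is \emph{bad} for an admissible word $a_1\dots a_m\,b_1\dots b_m$ if
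\[
a_i<j\le i<b_j.
\]
An admissible word without bad pairs is called \emph{smooth}.
\end{dfn}

\begin{prop}\label{tangent}
For an admissible word $u$, the dimension of the tangent space $T_{p_u}X$ equals $\binom m2$ plus the number of bad pairs.
\end{prop}
\begin{proof}
Consider the following sets of pairs of positions:
\[
\Omega'=\{(\mu,\nu):\mu<u_\nu\},\qquad \Omega''=\{(\mu,\nu):\nu>m+u_\mu\}.
\]
Both lie in $\Omega$, since $u_\mu\le\mu$ and $\nu-m\le u_\nu$. Let $g=g(z)$ be as in (F2). The flag $gp_u$ belongs to $X$ if and only if $g^{-1}E_k\subset L^u_k$ and $gL^u_k\subset E_{m+k}$ for all $k$. This means that the coefficient of $e_\nu$ vanishes
\[
\text{in }g^{-1}e_\mu\ \text{ for }(\mu,\nu)\in\Omega',\qquad\text{and in }ge_\mu\ \text{ for }(\mu,\nu)\in\Omega''.
\]
These equations have linear parts $\mp z_{\mu\nu}$, so the coordinates indexed by $\Omega'\cup\Omega''$ vanish on $T_{p_u}X$. Each of the remaining coordinate axes lies entirely in $X$, because on it $g^{\pm1}=1\pm z_{\mu\nu}\xi_{\mu\nu}$. Hence $\dim T_{p_u}X=\#\Omega-\#(\Omega'\cup\Omega'')$.

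Since every letter occurs twice,
\[
\#\Omega=4\binom m2,\qquad \#\Omega'=\sum_\nu(u_\nu-1)=2\binom m2,\qquad \#\Omega''=\sum_\mu(m-u_\mu)=2\binom m2.
\]
By inclusion--exclusion, $\dim T_{p_u}X=\#(\Omega'\cap\Omega'')$. This intersection consists of the pairs $(i,m+j)$ with $1\le i,j\le m$, $i<b_j$ and $a_i<j$. All $\binom m2$ pairs with $i<j$ satisfy these inequalities, and those with $j\le i$ which satisfy them are the bad pairs.
\end{proof}

\begin{rem}
The first paragraph of the proof checks directly a special case of the description of tangent spaces to Schubert varieties of type A by Lakshmibai and Seshadri \cite{LS}.
\end{rem}

\begin{cor}\label{crit}
The point $p_u$ is smooth if and only if the word $u$ is smooth. The criterion of Theorem \ref{I2} holds.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{dim} and Proposition \ref{tangent}. A bad pair has $2\le j\le i\le n$. In this range \eqref{S} shows that $a_i<j$ means $i\in S_{j-1}$ and that $i<b_j$ means $j\notin S_i$. It remains to shift $j$ by one.
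\end{proof}

\subsection{Cuts}
From now on the size $m\ge1$ varies. The only word of size one is $11$, and it is smooth. For an admissible word $u$ of size $m$, the codimension of its cell is
\[
\delta(u)=\binom m2-\inv(u).
\]

Let $1\le k<m$. Among the $2k$ letters of $u$ not exceeding $k$ are $a_1,\dots,a_k$. The other $k$ are found among $a_{k+1},\dots,a_m,b_1,\dots,b_k$. Therefore
\begin{equation}\label{cut}
b_j\le k\ \text{ for all }j\le k\quad\Longleftrightarrow\quad a_i>k\ \text{ for all }i>k.
\end{equation}
If these conditions hold, we call $k$ a \emph{cut} of $u$. In this case let $u'=a_1\dots a_k\,b_1\dots b_k$, and let $u''$ consist of the remaining letters, each decreased by $k$. We write $u=u'\oplus u''$. The words $u'$ and $u''$ are admissible, of sizes $k$ and $m-k$, and every such pair arises from exactly one $u$.

\begin{lem}\label{sum}
The word $u=u'\oplus u''$ is smooth if and only if $u'$ and $u''$ are smooth. Moreover, $\delta(u)=\delta(u')+\delta(u'')$.
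\end{lem}
\begin{proof}
A pair with $j\le k<i$ is not bad, since $b_j\le k<i$. So the bad pairs of $u$ are those of $u'$ and, up to a shift, those of $u''$. The inversions involving both parts are formed by the letters $a_i$ and $b_j$ with $j\le k<i$. Their number is $k(m-k)=\binom m2-\binom k2-\binom{m-k}2$.
\end{proof}

The next lemma is the key step. It says that the two middle letters of a smooth word detect whether it has a cut.

\begin{lem}\label{key}
Let $u$ be a smooth word of size $m\ge2$. If $u$ has a cut, then $a_m>b_1$. If it has none, then $a_m<b_1$.
\end{lem}
\begin{proof}
A cut $k$ gives $b_1\le k<a_m$. Suppose that there is no cut, and consider the $2m$ (possibly empty) intervals of integers $(a_i,i]$ and $[j,b_j)$. We use the two sides of \eqref{cut} in turn.
\begin{itemize}
\item Let $i<m$. As $i$ is not a cut, $j\le i<b_j$ for some $j$. The pair $(i,j)$ is not bad, so $j\le a_i$. Hence $(a_i,i]\subsetneq[j,b_j)$.
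\item Let $j>1$. As $j-1$ is not a cut, $a_i<j\le i$ for some $i$. The pair $(i,j)$ is not bad, so $b_j\le i$. Hence $[j,b_j)\subsetneq(a_i,i]$.
\end{itemize}
Thus the intervals cover $\{1,\dots,m\}$, and only $[1,b_1)$ and $(a_m,m]$ can be maximal among them. So these two already cover $\{1,\dots,m\}$. The number $b_1$ is not in the first one, hence it is in the second.
\end{proof}

Let $\sigma u$ be the word obtained from $u$ by transposing the adjacent letters $a_m$ and $b_1$. By \eqref{S}, this interchanges $1$ and $n+1$ in all the sets $S_k$, so $\sigma$ is the involution of \cite{CFR2}.

\begin{cor}\label{swap}
In each size $m\ge2$, the map $\sigma$ is a bijection from the smooth words with a cut to the smooth words without cuts. It increases $\delta$ by one.
\end{cor}
\begin{proof}
Admissibility puts no restriction on $a_m$ and $b_1$. Neither does smoothness, since a bad pair has $i<m$ and $j>1$. So $\sigma$ is an involution on the smooth words. By Lemma \ref{key} it exchanges the two classes, and it removes exactly one inversion from a word with a cut.
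\end{proof}

\begin{example}
For $m=3$ the smooth words with a cut are $123\,123$, $122\,133$ and $113\,223$, with $3$, $2$ and $2$ inversions. Their images under $\sigma$ are $121\,323$, $121\,233$ and $112\,323$. This gives $P_2^{sm}(q)=q^3+3q^2+2q$. The remaining admissible word $112\,233$ has the bad pair $(2,2)$.
\end{example}

\subsection{Poincar\'e polynomials}
We can now complete the proofs.

\begin{proof}[Proof of Theorems \ref{I2} and \ref{I3}]
Give a word $u$ of size $m$ the weight $t^mq^{-\delta(u)}$. Let $F$ be the sum of the weights of all smooth words, and $G$ the sum over the smooth words without cuts. Splitting at the smallest cut writes a word with a cut uniquely as $u'\oplus u''$, where $u'$ has no cuts. So Lemma \ref{sum} and Corollary \ref{swap} give, respectively,
\[
F-G=GF,\qquad G-t=q^{-1}(F-G).
\]
Substituting $G=F/(1+F)$ into the second equation, we get $F=t+tF+q^{-1}F^2$. Put $t=qy$ and $H=F/t$. Then
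\begin{equation}\label{schr}
H=1+qyH+yH^2,
\end{equation}
and this equation determines the coefficients of $H$ as a power series in $y$ recursively.

The series $\sum_{n\ge0}r_n(q)y^n$ also satisfies \eqref{schr}. Indeed, a non-empty Schr\"oder path either starts with a diagonal step, or splits at its first return to the diagonal into a step $(1,0)$, a Schr\"oder path, a step $(0,1)$ and another Schr\"oder path. Comparing the coefficients of $y^n$, we obtain
\[
r_n(q)=\sum_u q^{\,n-\delta(u)}=q^{-n(n-1)/2}\sum_u q^{\dim C_u},
\]
where $u$ runs over the smooth words of size $n+1$. By Corollary \ref{crit} the last sum is $P_n^{sm}(q)$. This proves Theorem \ref{I3}. Setting $q=1$ gives the count in Theorem \ref{I2}.
\end{proof}

\begin{rem}
Corollary \ref{swap} also recovers the passage from large to small Schr\"oder numbers in \cite{CFR2}. The polynomial $P^{sm}_n(q)$ equals $1+q$ times the sum of $q^{\dim C_u}$ over the smooth words of size $n+1$ without cuts. In particular, these words are counted by the small Schr\"oder number $r_n/2$.
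\end{rem}

\begin{thebibliography}{CFR2}

\bibitem[Bi]{Bi} A. Bigeni, \emph{Combinatorial study of the Dellac configurations and the $q$-extended normalized median Genocchi numbers}, arXiv:1402.1827.

\bibitem[Br]{Br} M. Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem[CFR1]{CFR1} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, Algebra Number Theory 6 (2012), 165--194.

\bibitem[CFR2]{CFR2} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Degenerate flag varieties: moment graphs and Schr\"oder numbers}, J. Algebraic Combin. 38 (2013), 159--189, arXiv:1206.4178.

\bibitem[CL]{CL} G. Cerulli Irelli, M. Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. (2015), arXiv:1403.2889.

\bibitem[DT]{DT} S. Di Trani, \emph{On the smooth locus in flat linear degenerations of flag varieties}, Algebraic Combinatorics 9 (2026), 513--541.

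\bibitem[FF]{FF} X. Fang, G. Fourier, \emph{Torus fixed points in Schubert varieties and normalized median Genocchi numbers}, arXiv:1504.03980.

\bibitem[Fe1]{Fe1} E. Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. 18 (2012), 513--537.

\bibitem[Fe2]{Fe2} E. Feigin, \emph{Degenerate flag varieties and the median Genocchi numbers}, Math. Res. Lett. 18 (2011), 1163--1178.

\bibitem[Fu]{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[LS]{LS} V. Lakshmibai, C. S. Seshadri, \emph{Singular locus of a Schubert variety}, Bull. Amer. Math. Soc. 11 (1984), 363--366.

\bibitem[SS]{SS} L. Shapiro, A. B. Stephens, \emph{Bootstrap percolation, the Schr\"oder numbers, and the $N$-kings problem}, SIAM J. Discrete Math. 4 (1991), 275--280.

\end{thebibliography}
\end{document}
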